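# EINSTEIN METRICS WHICH EXTREMIZE EVERY FIRST-ORDER ACTION FOR PURE GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metrics which, with their Levi-Civita connections, solve the first-order field equations of every Lagrangian polynomial in the curvature of an affine connection are determined in all dimensions, with only the cosmological term allowed to depend on the Lagrangian. In any signature, such a metric is Einstein, and its curvature is the sum of a parallel tensor and a nilpotent remainder. The Riemannian solutions are flat or locally a power of an irreducible symmetric space. The Lorentzian solutions are locally products of space forms of equal dimension and curvature, in which the Lorentzian factor may be replaced by any Einstein space of Weyl type N, or by one of type III satisfying explicit quadratic and cubic conditions. Consequences in four dimensions and for quartic string effective actions are discussed.

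## 1. Introduction

When the metric and the connection are varied independently, higher-order curvature actions often admit solutions of the vacuum Einstein equations with a cosmological constant. This is known for functions of the Ricci scalar [1] and of the square of the Ricci tensor [2]. Davis [3] extended the observation to functions of the square of the Riemann tensor, to the quartic superstring correction and to functions of the Lovelock invariants. The metric equation was treated there for each Lagrangian in turn, and the solutions exhibited for the Riemann-squared and quartic actions have constant curvature. Vassiliev [4] later found all Levi-Civita solutions of a generic quadratic action in four dimensions. The connection equation is satisfied identically by the Levi-Civita connection in Lovelock theories, but in general it is a further restriction [5][6][7].

These results do not say which Einstein spaces survive for all first-order Lagrangians. The corresponding question has been studied in the metric formalism, with covariant derivatives of the curvature allowed in the action. Bleecker [8] showed that the compact Riemannian solutions are homogeneous and isotropy irreducible. The Lorentzian solutions, called universal space-times [9], have constant curvature invariants [10]. They have been characterized for Weyl type N [10] and, apart from type II, in four dimensions [12], and products of equal space forms provide examples in composite dimensions [11].

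The first-order question is answered here by necessary and sufficient conditions, for Riemannian and Lorentzian metrics in every dimension $n\ge3$. No compactness, symmetry or algebraic type is assumed, and the Lagrangians contain no derivatives of the curvature. First, the connection equation is turned into an identity for $\nabla R$ in §3. Second, this identity is shown in §4 and §5 to force a splitting of the curvature into a parallel part and a nilpotent part, in any signature. The Riemannian solutions then follow. Third, the Lorentzian solutions are derived in §6. The three results are labelled (A), (B) and (C). Finally, it is shown in §7 that the first-order class neither contains nor is contained in the class of universal metrics.

Several ideas are taken from earlier work. The trace equation is used as in [1][3], and powers of an invariant are used as in [10] to show that it is constant. Boost-weight counting, including its consequence that type N tensors give no algebraic corrections, comes from [9][10][11]. Invariant theory was applied to orbits of curvature tensors in [13]. The Riemannian result is related to the theorem of Tricerri and Vanhecke [14] on manifolds with the curvature tensor of an irreducible symmetric space, but here the symmetric model is deduced rather than assumed.

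## 2. Variations of the Metric and the Connection

Let $(M,g)$ be a connected smooth pseudo-Riemannian manifold of dimension $n\ge3$. Let $\Gamma$ be an affine connection, with no restriction on torsion or non-metricity, and let $F^a{}_{bcd}$ be its curvature. The actions to be considered are

$$\int d^nx\,\sqrt{|g|}\,\big(L(F)-2\Lambda\big), \tag{1}$$

where $L$ is a linear combination of complete contractions of $F$ with the metric and its inverse. The Levi-Civita connection and its curvature are denoted by $\nabla$ and $R$.

Components will refer to complex orthonormal frames, so that all indices may be lowered and all signatures treated together. Let $V=\mathbb C^n$, $G=O(n,\mathbb C)$ and $\mathfrak g=\mathfrak{so}(n,\mathbb C)$. Complete contraction of two tensors is the bilinear form $\langle\,,\rangle$. The space of algebraic curvature tensors is $\mathcal R$, and $\pi$ is the orthogonal projection onto it.

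Put $P_{abcd}=\partial L/\partial F_{abcd}$, antisymmetric in $cd$ and evaluated at $F=R$. At the Levi-Civita connection, $\delta F^a{}_{bcd}=\nabla_c\delta\Gamma^a{}_{db}-\nabla_d\delta\Gamma^a{}_{cb}$, so the connection equation is

$$\nabla_cP_{abcd}=0. \tag{2}$$

A variation $\delta g=2S$ at fixed $\Gamma$ changes the orthonormal components of $F$ by $S_1R-S_2R-S_3R-S_4R$, where $S_i$ acts on the $i$th index. The metric equation is therefore

$$E_{ab}=2\Lambda\,\delta_{ab},\qquad \langle E,S\rangle=\langle P,\,S_1R-S_2R-S_3R-S_4R\rangle+L\operatorname{tr}S, \tag{3}$$

where the second formula, for all symmetric $S$, defines the symmetric tensor $E$.

The metric will be called *first-order universal* if, for every $L$, equations (2) and (3) hold with some constant $\Lambda$. The equations are linear in $L$, so complex coefficients may be allowed. First-order universality is assumed from now on, except when a converse is being proved.

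A *covariant* is a $G$-equivariant polynomial map from $\mathcal R$ to a space of tensors, and an *invariant* is a scalar covariant. By the first fundamental theorem for the orthogonal group, covariants are the linear combinations of contractions of $R$ and the metric. Each defines a tensor field on $M$.

If $L$ is homogeneous of degree $d$, the trace of (3) is

$$(n-2d)\,L(R)=2n\Lambda. \tag{4}$$

For a homogeneous invariant $J$, take $L=J(\pi F)^j$ with $2j\deg J\neq n$. It follows that all invariants are constant on $M$.

The choices $L=F_{abab}$ and $L=\langle\pi F,\pi F\rangle$ in (3) give

$$R_{acbc}=\lambda\,\delta_{ab},\qquad R_{acde}R_{bcde}=\text{const}\cdot\delta_{ab}, \tag{5}$$

with $\lambda$ a real constant.

Now let $\Sigma$ be a trace-free symmetric covariant of rank two, and take $L=\Sigma_{bd}(\pi F)F_{abad}$. By (5), $L$ vanishes at $R$ and the variation of $\Sigma$ does not contribute. The terms with $S_1$ and $S_3$ in (3) cancel, leaving $E=-2\lambda\Sigma$. Hence

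$$\lambda\,\Sigma=0. \tag{6}$$

## 3. Divergences of Curvature Polynomials

Let $J$ be an invariant. Let $P'$ be a covariant of rank four which is antisymmetric in its last two indices and orthogonal to $\mathcal R$. For

$$L=J(\pi F)+\langle P'(\pi F),F\rangle,$$

one has $P=\operatorname{grad}J+P'$, because the variation of $P'$ is also orthogonal to $R$. Thus (2) holds separately for $P'$ and for $\operatorname{grad}J\in\mathcal R$. With the notation $(DT)_{bcd}=\nabla_aT_{abcd}$, the latter statement is

$$D(\operatorname{grad}J)=0. \tag{7}$$

Under index permutations, a tensor of rank four splits into orthogonal parts of Young types $(4)$, $(31)$, $(22)$, $(211)$ and $(1111)$. The first is the totally symmetric part. The tensors of type $(22)$ are sums of index permutations of elements of $\mathcal R$, and those which are antisymmetric in the last two indices lie in $\mathcal R$.

Let $T$ be a covariant of one of the other three types. Then $T_{cdab}-T_{dcab}$ is an admissible $P'$, so $DT=D((12)T)$. The operator $D$ commutes with permutations of the last three indices, and $(13)=(23)(12)(23)$. Therefore

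$$D((13)T)=(23)D((12)(23)T)=(23)D((23)T)=DT,$$

and similarly for $(14)$. These transpositions generate all permutations. Averaging over the permutations, which annihilates $T$, gives

$$DT=0\quad\text{for every covariant of type }(31),\ (211)\text{ or }(1111). \tag{8}$$

If $\omega$ is a covariant two-form, $\delta_{ab}\omega_{cd}$ has only parts of types $(31)$ and $(211)$. Equation (8) then gives $\nabla\omega=0$. Consequently $\omega$ commutes with every curvature operator $R(x,y)$, and the pair symmetry of $R$ implies

$$\omega\cdot R=0, \tag{9}$$

where the dot denotes the action of $\mathfrak g$ on tensors.

Next, let $A$ and $B$ be fields with values in $\mathcal R$, such that $DA=0$ and $B$ satisfies the second Bianchi identity. Define

$$Y(A,B)_{eiaj}=A_{ebic}B_{abjc}.$$

Antisymmetry in $eb$ and the identity $\nabla_eB_{abjc}-\nabla_bB_{aejc}=\nabla_aB_{ebjc}$ give

$$\nabla_eY(A,B)_{eiaj}=\tfrac12A_{ebic}\nabla_aB_{ebjc}=\tfrac12A_{ibcd}\nabla_aB_{jbcd}. \tag{10}$$

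The trilinear form $\tau(A,B,C)=A_{ebic}B_{abjc}C_{eaij}$ on $\mathcal R$ is totally symmetric. Indeed, it is the trace of the product of three symmetric matrices of the form $\hat A_{ei,bc}=A_{ebic}$. Define $A*B\in\mathcal R$ by $\langle A*B,C\rangle=\tau(A,B,C)$.

The tensor $Y'_{eaij}=Y_{eiaj}-Y_{ejai}$ has no totally symmetric part, and its part of type $(22)$ is $\pi Y'=2A*B$. If $A$ and $B$ are covariants, (8) removes the remaining parts from $DY'$, and (10) becomes

$$A_{ibcd}\nabla_aB_{jbcd}-A_{jbcd}\nabla_aB_{ibcd}=4\,D(A*B)_{aij}. \tag{11}$$

For $X\in\mathfrak g$, one has $\langle X\cdot A,\nabla_aB\rangle=4X_{ji}A_{ibcd}\nabla_aB_{jbcd}$. Thus, whenever $D(A*B)=0$, the derivative of $B$ is orthogonal to the orbit of $A$.

## 4. The Parallel Part of the Curvature Tensor

To apply (11), a covariant $A$ is needed for which $A$ and $A*R$ are both gradients. The contraction $\langle\,,\rangle$ is indefinite and the orbit of $R$ need not be closed, so $A$ will be constructed with two standard results of invariant theory.

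Since the invariants are constant, $R$ takes its values in a single level set $\mathcal X\subset\mathcal R$ of all the invariants. This set contains exactly one closed $G$-orbit. Let $R_0$ be a point of least Hermitian norm on that orbit, and let $H$ be its stabilizer. By the Kempf–Ness theorem [15],

$$\langle\bar R_0,X\cdot R_0\rangle=0\qquad(X\in\mathfrak g), \tag{12}$$

and $H$ is the complexification of $H\cap O(n)$. Conversely, a tensor satisfying (12) has a closed orbit and is of least norm on it. In particular, $H$ is reductive and is also the stabilizer of the complex conjugate $\bar R_0$. There is an orthogonal decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak m$, where $\mathfrak h$ is the Lie algebra of $H$. The space

$$Z=\{\nu\in\mathcal R:\ \langle X\cdot\bar R_0,\nu\rangle=0\ \text{ for all }X\in\mathfrak g\} \tag{13}$$

is the Hermitian complement of $\mathfrak g\cdot R_0$, and it is $H$-invariant. Let $Z_0$ be its null cone, the set of $\nu\in Z$ whose $H$-orbit has $0$ in its closure. On $Z_0$, every $H$-invariant polynomial takes its value at $0$.

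Luna's slice theorem [16] states that the map $G\times_HZ\to\mathcal R$, $[\gamma,\nu]\mapsto\gamma(R_0+\nu)$, is strongly étale on a saturated neighbourhood of $G\times_H\{0\}$. Three consequences will be used.

(a) The map restricts to an isomorphism of $G\times_HZ_0$ onto $\mathcal X$.

(b) For $\nu\in Z_0$, its differential $\mathfrak m\oplus Z\to\mathcal R$, $(X,\nu')\mapsto X\cdot(R_0+\nu)+\nu'$, is bijective.

(c) For each $H$-invariant polynomial $f$ on $\mathcal R$, there is an invariant $J$ such that $\operatorname{grad}J-\operatorname{grad}f$ is orthogonal to $Z$ at every point of $R_0+Z_0$.

Statement (c) follows because the induced map of quotients is étale at the origin. The polynomial $f(R_0+\nu)$ therefore agrees with some $J(R_0+\nu)$ modulo sums of products of two $H$-invariants vanishing at $0$. Such products have zero differential on $Z_0$.

By (a), every $H$-equivariant polynomial map from $R_0+Z_0$ to a tensor space extends to an equivariant regular map on $\mathcal X$. Since $G$ is reductive, it extends further to a covariant. In particular, the constant map $R_0$ defines a smooth tensor field on $M$ with values in the orbit $G\cdot R_0$. The frames in which this field has components $R_0$ form a subbundle with structure group $H$. In these *adapted frames*,

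$$R=R_0+\nu,\qquad\nu\in Z_0. \tag{14}$$

Tensor fields will be denoted by their adapted components. Thus $\nu$, every $H$-invariant tensor, and $\operatorname{grad}f(R)$ for every $H$-invariant $f$ are all covariants.

Now choose $f$ and $J$ as in (c). The orthogonal complement of $Z$ is $\mathfrak m\cdot\bar R_0$, so

$$\operatorname{grad}J-\operatorname{grad}f=\omega\cdot\bar R_0$$

for a unique $\omega\in\mathfrak m$. This $\omega$ is an $H$-equivariant polynomial function of $\nu\in Z_0$, hence a covariant two-form. Equation (9) gives $\omega\cdot R=0$, and (b) then gives $\omega=0$. It follows from (7) that

$$D(\operatorname{grad}f)=0\quad\text{for every $H$-invariant polynomial }f. \tag{15}$$

The choices $f(R)=\langle\bar R_0,R\rangle$ and $f(R)=\frac12\tau(\bar R_0,R,R)$ give $D\bar R_0=0$ and $D(\bar R_0*R)=0$. Equation (11), with $A=\bar R_0$ and $B=R$, now shows that $\langle X\cdot\bar R_0,\nabla_aR\rangle=0$ for all $X$. In other words,

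$$\nabla_aR\in Z. \tag{16}$$

In a local adapted frame, write the connection form as $\eta_a+\xi_a$, with $\eta_a\in\mathfrak h$ and $\xi_a\in\mathfrak m$. Then

$$\nabla_aR=\xi_a\cdot R+(\partial_a\nu+\eta_a\cdot\nu),$$

and the bracket lies in $Z$. By (16) and (b), $\xi_a=0$. Therefore the connection reduces to $H$, every $H$-invariant tensor is parallel, and

$$\nabla R_0=0,\qquad R(x,y)\in\mathfrak h. \tag{17}$$

## 5. Symmetric Spaces and the Riemannian Solutions

The tensor $R_0$ lies in the closure of the $H$-orbit of $R$. It is therefore Einstein with constant $\lambda$, and its operators $R_0(x,y)$ also lie in $\mathfrak h$. Since $\mathfrak h\cdot R_0=0$, these operators span an ideal $\mathfrak h_0$ of $\mathfrak h$. Cartan's construction [17] makes $\mathfrak s=\mathfrak h_0\oplus V$ a Lie algebra, with

$$[x,y]=-R_0(x,y),\qquad[X,x]=Xx.$$

It has the involution $\sigma$ equal to $1$ on $\mathfrak h_0$ and $-1$ on $V$. Its Killing form on $V$ is $-2\lambda$ times the metric.

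Suppose that $\lambda=0$. The Killing form vanishes on $V$, and, by invariance, on $\mathfrak h_0=[V,V]$. Thus $\mathfrak s$ is solvable, and $\mathfrak h_0\subset[\mathfrak s,\mathfrak s]$ acts on $V$ by nilpotent operators. By Engel's theorem, it has a non-zero common kernel in each irreducible $\mathfrak h$-summand of $V$. That kernel is $\mathfrak h$-invariant, so $\mathfrak h_0=0$ and $R_0=0$.

Suppose that $\lambda\ne0$. The kernel of the Killing form is a $\sigma$-stable ideal meeting $V$ trivially. It lies in $\mathfrak h_0$ and commutes with $V$, so it is zero, and $\mathfrak s$ is semisimple. Each element of $\mathfrak h$ is a derivation of $\mathfrak s$ commuting with $\sigma$. Derivations are inner, so $\mathfrak h=\mathfrak h_0$. Decomposing $\mathfrak s$ into minimal $\sigma$-stable ideals gives

$$V=V_1\oplus\dots\oplus V_k,\qquad\mathfrak h=\mathfrak h_1\oplus\dots\oplus\mathfrak h_k, \tag{18}$$

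where the $V_\alpha$ are orthogonal and $\mathfrak h_\alpha$ acts only on $V_\alpha$.

No vector is fixed by $\mathfrak h$, because $\lambda\neq0$. Thus $\dim V_\alpha\ge2$, and every invariant subspace is the sum of its intersections with the $V_\alpha$. An orthogonal invariant splitting of $V_\alpha$ would split the corresponding ideal. The $V_\alpha$ are therefore exactly the minimal non-degenerate $\mathfrak h$-invariant subspaces of $V$. A $\sigma$-stable compact real form, or its dual, identifies each summand with the complexification of an irreducible Riemannian symmetric space.

By (6), every $H$-invariant symmetric tensor of rank two is a multiple of the metric. The group $H$ permutes the $V_\alpha$, and the projection onto the sum over one orbit is such a tensor. Hence the permutation action is transitive, and the summands are isomorphic, of a common dimension $m=n/k$. This proves the first result.

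**(A)** *A first-order universal metric of any signature is Einstein, and its curvature splits as $R=R_0+\nu$. The complex tensor field $R_0$ is parallel, and it is either zero or the complexified curvature tensor of a power of an irreducible Riemannian symmetric space. The remainder $\nu$ lies in the null cone of the stabilizer of $R_0$.*

If $g$ is positive definite, $R$ is real in a real frame, so it satisfies (12) and its orbit is closed. Then $\nu=0$ and $\nabla R=0$. For $\lambda=0$, the metric is flat. For $\lambda\ne0$, take $R_0$ to be the real curvature tensor at a point. The Zariski-dense subgroup $H\cap O(n)$ has no invariant trace-free symmetric tensor, so it acts irreducibly on the tangent space. It therefore permutes the de Rham factors transitively. As it preserves the curvature, these locally symmetric factors are locally isometric.

Conversely, all covariants of a locally symmetric space are parallel, which gives (2). For a flat space, or a power of an irreducible symmetric space, the isotropy group acts irreducibly once permutations of the factors are included. Then $E$ is a constant multiple of the metric, which gives (3).

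**(B)** *A Riemannian metric is first-order universal if and only if it is flat or locally a product of isometric copies of one irreducible symmetric space.*

## 6. Lorentzian Solutions in Arbitrary Dimension

Let $g$ be Lorentzian, and first suppose that $\lambda\ne0$. As an operator on two-forms, $R$ is self-adjoint with image in $\mathfrak h$, so it annihilates $\mathfrak m$. Its determinant on $\mathfrak h$ is $H$-invariant, and therefore equals that of $R_0$. The latter is non-zero because $\mathfrak h_0=\mathfrak h$. Thus $\mathfrak h$ is the image of the real operator $R$.

Complex conjugation of $T_pM\otimes\mathbb C$ consequently preserves $\mathfrak h$ and permutes the $V_\alpha$. If it exchanged two of them, their sum would contain a real subspace of signature $(m,m)$, with $m\ge2$. This is impossible, so each $V_\alpha$ is real. By (17), they define local parallel distributions, and $M$ is locally a product $M_1\times\dots\times M_k$. Let $M_1$ be the Lorentzian factor.

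The real form of $\mathfrak h_1$ acts completely reducibly on $T_pM_1$, with no proper non-degenerate invariant subspace. There are two cases.

- If the action is irreducible, the algebra is $\mathfrak{so}(1,m-1)$, since this algebra has no proper irreducible subalgebra [18].
- If it is reducible, there is an invariant null line $\ell$. An invariant complement of $\ell^\perp$ spans with $\ell$ a non-degenerate invariant plane. Hence $m=2$ and the algebra is $\mathfrak{so}(1,1)$.

By transitivity, $\mathfrak h_\alpha=\mathfrak{so}(V_\alpha)$ for every $\alpha$. The tensor $R_0$ therefore has constant curvature $K=\lambda/(m-1)$ on each factor.

The restriction of $\nu$ to each factor is its Weyl tensor, and all its invariants vanish. On a Riemannian factor, this forces it to be zero. Hence

$$R=R_0+W, \tag{19}$$

where $W$ is the Weyl tensor of $M_1$. The same conclusion holds for $\lambda=0$, with $k=1$, $m=n$ and $K=0$.

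A tensor has boost order at most $-p$ with respect to a null vector $\ell$ if, in each of its null-frame monomials, the factors of $\ell$ outnumber those of the other null vector by at least $p$. A Lorentzian tensor whose invariants all vanish has boost order at most $-1$ for some $\ell$ [13]. Thus, at each point, $W$ is of type III, N or O. The last two cases are those of boost order at most $-2$.

Three further conditions on $W$ will now be derived. To state the third, regard

$$\hat W_{ab,rs}=W_{arbs},\qquad Q^+_{ab,rs}=W_{aprq}W_{bpsq},\qquad Q^-_{ab,rs}=W_{aprq}W_{spbq} \tag{20}$$

as operators on symmetric tensors. Let $C^\pm=[Q^\pm,\hat W]$, viewed as tensors of rank four. They are symmetric in each pair of indices and antisymmetric under exchange of the pairs, so they are of type $(31)$. The conditions are

$$W_{acde}W_{bcde}=0, \tag{21}$$

$$W_{ibcd}\nabla_aW_{jbcd}=0, \tag{22}$$

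$$\nabla_aC^\pm_{abcd}=0. \tag{23}$$

To obtain (21), substitute (19) into the second equation of (5). The cross terms are traces of $W$ and vanish. The left side of (21) is therefore a multiple of the metric, and its trace is zero.

The part of (22) symmetric in $ij$ is the derivative of (21). For the antisymmetric part, note that $W$ satisfies the second Bianchi identity and $DW=0$. Equation (15), with $f(R)=\frac13\tau(R-R_0,R-R_0,R-R_0)$, gives $D(W*W)=0$. Equation (11) with $A=B=W$ then completes (22). Finally, (23) is an instance of (8), since $W=\nu$ is a covariant on $M$.

**It remains to show that these conditions are sufficient.** Suppose that $M$ is locally a product as above, that $M_1$ is Einstein with $W$ of type III, N or O, and that (21)–(23) hold.

Boost orders add under products and are not raised by contractions. A tensor of rank two and order at most $-3$ vanishes. So does a tensor of rank four and order at most $-3$ which is antisymmetric in two disjoint pairs, since each pair contains at most one factor of $\ell$. In particular, a tensor of rank four and order at most $-3$ has no part of type $(22)$. If its order is at most $-4$, it is a multiple of $\ell_a\ell_b\ell_c\ell_d$.

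After substitution of (19), every covariant is a sum of products of the parallel metrics of the factors and of connected contractions of $W$. Connected contractions without free indices vanish. Those with two free indices also vanish: in degree one because $W$ is trace-free, in degree two by (21), and in higher degree by boost order. Therefore $E(R)=E(R_0)$. The tensor $R_0$ is invariant under the complex orthogonal groups of the factors and under their permutations. Hence $E$ is a constant multiple of the metric, and (3) holds.

Similarly, $P$ is the sum of a parallel tensor and of connected contractions $T$ of $W$ with four free indices. As $P$ has no totally symmetric part, it suffices to show that $T$ minus its totally symmetric part is divergence-free on each index.

In degree one, this is the equation $DW=0$. In degree four or more, $T$ is totally symmetric.

In degree two, the identity $W_{eibc}=W_{ebic}-W_{ecib}$ expresses $T$ through index permutations of $Y=Y(W,W)$. The tensor $Y$ is invariant under the Klein four-group, which permutes its indices transitively. By (10) and (22), all its divergences vanish.

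In degree three, there are four contractions among three factors, so two of the factors share at least two. If they share three, $T=0$ by (21). Otherwise $T$ is a combination of index permutations of products $Q_{ab,pq}\hat W_{pq,cd}$, where $Q$ is an index permutation of $Y$.

Both $Q$ and $\hat W$ are invariant under the Klein group. As operators on $V\otimes V$, they therefore preserve the symmetric and the antisymmetric tensors. On antisymmetric tensors, their product vanishes by boost order. On symmetric tensors, their anticommutator has only parts of types $(4)$ and $(22)$, so it is totally symmetric. Only their commutator on symmetric tensors remains. There $Q$ equals $\hat W^2$, $Q^+$ or $Q^-$, according to the three ways of pairing the indices of $Y$. The commutator is thus $0$, $C^+$ or $C^-$. By (23) and the symmetries of $C^\pm$, all its divergences vanish. This establishes (2).

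If $W$ is everywhere of type N or O, conditions (21)–(23) are automatic. Indeed, (21) holds and $C^\pm=0$ by boost order. Moreover, $Y$ is totally symmetric, so (10) makes the left side of (22) symmetric in $ij$. It then vanishes by the derivative of (21).

**(C)** *A Lorentzian metric is first-order universal if and only if there are a factorization $n=km$, with $k\ge1$ and $m\ge2$, and a constant $K$, such that it is locally a product $M_1\times\dots\times M_k$ of $m$-dimensional manifolds with the following properties.*

1. *$M_2,\dots,M_k$ are Riemannian, of constant curvature $K$.*
2. *$M_1$ is Lorentzian and Einstein with constant $(m-1)K$, and its Weyl tensor is of type III, N or O at each point.*
3. *The Weyl tensor of $M_1$ satisfies (21), (22) and (23).*

*One may take $k=1$ when $K=0$. The third property is automatic if type III does not occur.*

For $k\ge2$ and $K\ne0$, the full Weyl tensor of the product is of type II or D. Hence no first-order universal space-time is of type G or I, and types II and D occur exactly in the composite dimensions.

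## 7. Four Dimensions, String Effective Actions and the Metric Formalism

In four dimensions, the conditions can be solved. Equation (21) follows from the identity $W_{acde}W_{bcde}=\frac14\langle W,W\rangle\delta_{ab}$.

The tensors $C^\pm$ vanish identically. Under $SL(2)\times SL(2)$, the tensors of type $(31)$ decompose into spinor representations with index numbers $(4,2)$, $(2,4)$, $(2,2)$, $(2,0)$ and $(0,2)$. Each half of $W$ is a binary quartic, whose covariants are generated in orders $0$, $4$ and $6$. None has order $2$.

On the open set where $W$ is of type III, write its spinor as $\Psi=o^3\iota$. The tangent space to the orbit of $\Psi$ is spanned by $o^4$, $o^3\iota$ and $o^2\iota^2$. Its orthogonal complement is spanned by $o^4$ and $o^3\iota$. Equation (22) requires $\nabla_a\Psi$ to lie in this complement, which holds exactly when $\nabla_ao$ is proportional to $o$. The repeated null direction must therefore be parallel, and this implies $\lambda=0$ [10]. The four-dimensional solutions are thus:

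- all Einstein spaces of type N or O;
- the Ricci-flat spaces of type III or more special whose repeated null direction is parallel wherever the type is III;
- the spaces locally isometric to $dS_2\times S^2$ or $AdS_2\times\mathbb H^2$ with equal radii.

In higher dimensions, type III also occurs with $K\ne0$. Let $g_4$ be a type III metric from this list, for which examples are given in [10], and put

$$g=z^{-2}\big(g_4+dy_1^2+\dots+dy_{m-5}^2+dz^2\big). \tag{24}$$

This metric is Einstein with $K=-1$. Its Weyl tensor is algebraically four-dimensional, so (21) holds and $C^\pm=0$. Up to scale, the conformal factor adds to $\nabla_aW$ multiples of $W$ and of $(e_a\wedge\partial_z)\cdot W$. The first is orthogonal to every $X\cdot W$. The pairing of the second with $X\cdot W$ is a contraction of (21). Hence (22) holds as well.

For any metric in (C), the part of degree $d$ of a Lagrangian takes a value $c_dK^d$, where $c_d$ depends only on the Lagrangian, $m$ and $k$. The entire system (2), (3) reduces to

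$$\sum_d(n-2d)\,c_d\,K^d=2n\Lambda. \tag{25}$$

A differentiable function of several polynomial Lagrangians is also covered. Their values are constant, so its first variation is that of a linear combination of them plus a constant.

In particular, consider the ten-dimensional Lagrangian $F_{abab}+\beta L_4$, with $L_4$ quartic and $\Lambda=0$. Writing $L_4=cK^4$, equation (25) becomes

$$K\big(40(m-1)+\beta c\,K^3\big)=0,\qquad(m,k)=(10,1),\ (5,2),\ (2,5). \tag{26}$$

The anti-de Sitter solution of the superstring action in [3] is the case $m=10$, $W=0$. Every root of (26) gives exact solutions of both field equations of the truncated action. For $m=10$ and $m=5$, the Lorentzian factor may be any Einstein space of type N with that value of $K$.

A Levi-Civita solution of the first-order equations also solves the metric equations of the same Lagrangian [6]. Nevertheless, the class found here differs in both directions from that of universal metrics.

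- Expanding or twisting Einstein spaces of type N are first-order universal. They are not universal, since a universal space-time of type N must be Kundt [10].
- The non-symmetric isotropy irreducible spaces [19] and the non-recurrent type III metric of [12] are universal. They are excluded by (B) and (C).
- The type II waves on the Nariai space in [11] solve every metric theory without derivatives of the curvature. They are also excluded by (C).

The freedom to vary the torsion is essential. If only symmetric connections are varied, just the part of (2) symmetric in $bd$ is required. On the isotropy irreducible space $SO(5)/SO(3)$, every invariant tensor of rank three is a three-form. This space therefore solves all the torsion-free theories, although it is not locally symmetric. The torsion-free problem is not classified here. Nor has it been decided whether (23) follows from the other conditions when $m\ge5$.
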